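\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\im}{\operatorname{Im}}

\title{Supercritical Liouville quantum gravity and branched polymers:\\ an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
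\maketitle

\begin{abstract}
It has been predicted since the 1980s that a large random surface coupled to matter of central charge $\cc>1$ is a branched polymer. We prove this, for every $\cc\in(1,25)$, for quadrangulations of the sphere carrying a six-vertex height function coupled linearly to curvature. The string susceptibility exponent is $1/2$, and the quadrangulation with $n$ faces, rescaled by $n^{-1/2}$, converges to the continuum random tree. The proof rests on a classification of all finite or infinite Markovian maps with these local weights and finite gaskets. They form one explicit curve. Its first turning point is the branched polymer, and its endpoint is a discrete supercritical Liouville quantum gravity disk of the type proposed by Ang and Gwynne. In between, the curve turns infinitely often, at a rate given by the complex coupling constant $\gamma$. We also obtain an exact formula for a crossover volume, which grows like $\exp((1+o(1))\pi\sqrt{24/(\cc-1)})$ as $\cc\downarrow1$, in agreement with David's scenario for the $\cc=1$ barrier.
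\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Two-dimensional quantum gravity describes a random surface weighted by the partition function of a conformal field theory, whose central charge $\cc$ is called the \textbf{matter central charge}. The continuum theory, Liouville quantum gravity (LQG), has parameters $Q$ and $\gamma$ given by
\[
Q=\sqrt{\frac{25-\cc}{6}}=\frac2\gamma+\frac\gamma2 .
\]
For $\cc\le1$, the total weight of rooted planar maps with $n$ faces is predicted to be $g_c^{-n}n^{\gamma_{\rm str}-2+o(1)}$, with \textbf{string susceptibility exponent} $\gamma_{\rm str}=1-4/\gamma^2$~\cite{KPZ}. In the \textbf{supercritical} phase $\cc\in(1,25)$ one has $\gamma=Q+i\sqrt{4-Q^2}$, and the prediction loses its meaning. This is the $\cc=1$ barrier. There are two accounts of what lies beyond it.
\begin{enumerate}
\item \emph{Surfaces with $n$ faces} should become \textbf{branched polymers}: $\gamma_{\rm str}=1/2$, and the scaling limit is the continuum random tree (CRT)~\cite{DFJ,ADF,Cates}. Simulations, however, see only a gradual change as $\cc$ increases past $1$; see~\cite{TP}. David~\cite{David} argued that the branched polymer phase does begin at $\cc=1$, but is visible only at volumes which are exponentially large as $\cc\downarrow1$.
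\item \emph{Unconditioned surfaces} should be infinite, with infinitely many ends~\cite{GHPR,DG}. Ang and Gwynne~\cite{AG} constructed a supercritical LQG disk and coupled it with CLE$_4$. In their coupling, the ratio of the inner and outer lengths of each loop is $s$ or $1/s$ according to a fair coin, where
\begin{equation}\label{eqn-y}
s=e^y,\qquad y=\pi\frac{\sqrt{4-Q^2}}{Q}=\pi\sqrt{\frac{\cc-1}{25-\cc}} .
\end{equation}
They proposed a discrete model in which $O(2)$ gaskets are joined by rings with these length ratios.
\end{enumerate}

Bhatia, Gwynne, and Sung~\cite{BGS} found the first rigorous link between the two accounts. They showed that maps of the second type, conditioned to be finite, converge to the CRT as the \emph{perimeter} tends to infinity. The original prediction concerns large \emph{volume} on the sphere. This requires the nature of the singularity of the volume generating function, which could a priori be that of pure gravity. To our knowledge, the large volume prediction has not been proved in any model for a range of $\cc$ reaching down to~$1$. We prove it for all $\cc\in(1,25)$ in a model which contains both types of surface.

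\subsection{Main result: the branched polymer phase}

Throughout the paper, $\cc\in(1,25)$ is fixed and $y>0$ and $s>1$ are as in~\eqref{eqn-y}.

\begin{defn}\label{def-model}
Let $\qq$ be a planar quadrangulation (multiple edges allowed) with an oriented root edge. A \textbf{height function} is a map $h$ from its vertices to $\BB Z$ which changes by $\pm1$ along each edge, and equals $0$ at the tail and $1$ at the head of the root. A face is a \textbf{saddle} if $h$ takes only two values on it. Set
\begin{equation}\label{eqn-weight}
w(\qq,h)=2^{\#\{\text{saddles}\}}\exp\Big(\frac y2\sum_v\big(h(v)-\tfrac12\big)(\deg v-4)\Big).
\end{equation}
Let $Z_n$ be the total weight of pairs $(\qq,h)$ with $n$ faces, and let $(\qq_n,h_n)$ have law $w/Z_n$. For $n=0$ we allow the map consisting of one edge, so that $Z_0=1$.
\end{defn}

This is a six-vertex model whose height is coupled linearly to the curvature $4-\deg v$. Heuristically, it discretizes a free field with a real background charge $\widehat Q$. The partition function of such a field is $(\det\Delta)^{-\cc/2}$ with $\cc=1+6\widehat Q^2$. Theorem~\ref{thm-curve}(ii) explains why~\eqref{eqn-y} is the right relation between $y$ and $\cc$. The curvature-weighted six-vertex model is also the subject of forthcoming work of Elvey Price, Gwynne, and Park; see Section~\ref{sec-related}.

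\begin{thm}\label{thm-main}
For every $\cc\in(1,25)$ there are constants $C,C'\in(0,\infty)$ such that the following holds as $n\to\infty$.
\begin{enumerate}[(i)]
\item We have $Z_n\sim C\,n^{-3/2}g_c^{-n}$, so that $\gamma_{\rm str}=1/2$, where
\begin{equation}\label{eqn-gc}
g_c=\frac{1}{64\cosh^4(y/2)\sinh y}\cdot\frac{\sum_{j\in\BB Z}e^{-yj^2}}{\sum_{j\in\BB Z}j^2e^{-yj^2}} .
\end{equation}
\item The vertex set of $\qq_n$, with $C'n^{-1/2}$ times the graph distance, converges in law to the Brownian CRT in the Gromov--Hausdorff topology.
\end{enumerate}
\end{thm}

At $\cc=1$, i.e.\ $y=0$, the model is the fully packed $O(2)$ model, or equivalently the critical Fortuin--Kasteleyn model with $q=4$. This is described by critical LQG and not by a tree; see~\cite{DHPW} and the preprint~\cite{OAI}. So the branched polymer phase begins exactly at the barrier.

\subsection{Relationship to supercritical LQG}\label{sec-intro-curve}

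A \textbf{height triangulation} $\mm$ of perimeter $\ell\ge0$ is a rooted planar map with a function $h$ from its vertices to $\BB Z$, such that:
\begin{itemize}
\item the outer face has degree $\ell$ (it need not be simple), and $h$ vanishes on it;
\item each inner face is a triangle with heights of the form $j,j,j\pm1$.
\end{itemize}
For $\ell=0$ it is a single vertex. Call an edge \textbf{level} if its endpoints have the same height, let $\deg^*v$ be the number of non-level edges at $v$, and put
\[
w(\mm)=\exp\Big(\frac y2\sum_vh(v)(\deg^*v-4)\Big).
\]
Erasing an inner level edge merges two triangles into a quadrangle. A saddle arises in two ways, which accounts for the factor $2$ in~\eqref{eqn-weight}. The dual edges crossing the non-level edges form a fully packed loop configuration.

The \textbf{gasket} is the component of the boundary in the graph of level edges. Each of its inner faces, of degree $k$ say, is lined by a \textbf{ring} of $k+\ell'$ triangles, across which the height changes by a sign $\ep$. The ring surrounds a height triangulation of perimeter $\ell'$, with heights shifted by $\ep$. Once an edge of the face is distinguished, there are $\binom{k+\ell'-1}{\ell'}$ possible rings, and this decomposition is bijective~\cite{BBG}. We will see that the ring contributes the weight $s^{\ep(k-\ell'-4)/2}$.

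\begin{defn}\label{def-consistent}
For a sequence $W=(W_\ell)_{\ell\ge0}$ in $[0,\infty)$ with $g:=W_0>0$, put
\begin{equation}\label{eqn-fk}
f_k=\sum_{\ep=\pm1}\sum_{\ell\ge0}\binom{k+\ell-1}{\ell}s^{\ep(k-\ell-4)/2}\,W_\ell,\qquad k\ge1 .
\end{equation}
We call $W$ \textbf{consistent} if each $W_\ell$ is the total weight of finite rooted planar maps of perimeter $\ell$, with weight $g$ per vertex and $f_k$ per inner face of degree $k$.
\end{defn}

A consistent sequence defines a Markovian law $\BB P^W_\ell$ on possibly infinite height triangulations. First sample a gasket of perimeter $\ell$ proportionally to its weight. Then, independently in each inner face of degree $k$, choose a sign $\ep$ and a ring with inner length $\ell'$ with probability $s^{\ep(k-\ell'-4)/2}W_{\ell'}/f_k$. Then repeat inside each ring.

\begin{thm}\label{thm-curve}
There is an explicit bijection $T\mapsto W^T$ from $[0,\infty)$ onto the set of consistent sequences, continuous in each coordinate. The vertex weight $g(T)=W^T_0$ is
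\begin{equation}\label{eqn-gT}
g(0)=g_*:=\frac{y}{32\cosh^4(y/2)\sinh y},\qquad
g(T)=\frac{g_*}{2y}\cdot\frac{\op{Cov}(m,m^2)}{\op{Var}(m)^2}\quad(T>0),
\end{equation}
where $m\in\BB Z+\frac12$ has law proportional to $e^{-Tm^2/2+ym}$. Moreover, the following is true.
\begin{enumerate}[(i)]
\item \emph{Finite maps.} For each $\ell\ge1$, a sample from $\BB P_\ell^{W^T}$ is a.s.\ finite if and only if $T\ge2y$. We have $g(2y)=g_c$.
\item \emph{The supercritical disk.} Let $x_0=1/(2\cosh(y/2))$. For $T=0$,
\[
W_\ell\sim\frac{x_0^{2+\ell}}{\pi^2+y^2}\frac{\log\ell}{\ell^2},\qquad
f_k\sim\frac{2x_0^{2-k}}{\pi^2+y^2}\frac{\log k}{k^2},
\]
and the length ratio $\ell'/k$ of a ring converges in law, as $k\to\infty$, to the uniform distribution on $\{s,1/s\}$. For each $T>0$, by contrast, $f_kW_k$ decays exponentially.
\item \emph{Complex exponents.} The critical points of $g$ in $(0,\infty)$ are the points $T_k=2y/k$, $k\ge1$. The difference $g(T_k)-g_*$ has sign $(-1)^{k+1}$, and as $k/y\to\infty$,
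\begin{equation}\label{eqn-spiral}
\frac{g(T_k)}{g_*}-1\sim(-1)^{k+1}\frac{4\pi^2k}{y}\exp\Big(-\pi k\,\frac{\op{Re}\gamma}{\im\gamma}\Big).
\end{equation}
In particular, infinitely many distinct Markovian laws have vertex weight $g_*$.
\end{enumerate}
\end{thm}

By~(ii), the law at $T=0$ has the two defining features of the maps in~\cite[Section 3.2]{AG}. Its gaskets have the $O(2)$ exponent $2$, and its rings multiply lengths by $s^{\pm1}$ according to a fair coin. Here these features are consequences of the local weight~\eqref{eqn-weight}. The two descriptions of the supercritical phase are related as follows.

\begin{cor}\label{cor-david}
Under $\BB P_1^{W^0}$, the probability that the map has exactly $n+2$ vertices is asymptotic to a constant times $n^{-3/2}e^{-n/N_*}$, where
\[
e^{-1/N_*}=\frac{g_*}{g_c}=2y\,\frac{\sum_{j\in\BB Z}j^2e^{-yj^2}}{\sum_{j\in\BB Z}e^{-yj^2}}<1 .
\]
Conditionally on this event, the associated quadrangulation (Lemma~\ref{lem-gasket}(c)) has the law of $\qq_n$, and so converges to the CRT. As $\cc\downarrow1$,
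\[
N_*\sim\frac{y}{4\pi^2}\exp\Big(\pi\sqrt{\frac{25-\cc}{\cc-1}}\Big).
\]
\end{cor}

Thus the branched polymer point $g_c$ is exponentially close to the LQG point $g_*$, as in David's scenario. Already at $\cc=2$, the volume $N_*$ at which the two can be told apart is of order $10^5$.

\subsection{Related work and ideas of the proof}\label{sec-related}

Elvey Price, Gwynne, and Park have announced that loop perimeters in the curvature-weighted six-vertex model converge to those of CLE$_4$ on the supercritical disk; see~\cite[Section 1.2]{Park}. We have not seen their paper and do not use it. It presumably contains the law which we call $T=0$, and it may overlap further with Section~\ref{sec-solution}. We claim no novelty for the model or for that law.

We use the gasket decomposition and one-cut lemma of Borot, Bouttier, and Guitter~\cite{BBG}. The idea of combining two copies of the resolvent into a function on a torus is from Kostov's solution of the usual six-vertex model~\cite{Kostov}, made rigorous by Elvey Price and Zinn-Justin~\cite{EZ}. Our weights differ from theirs by a factor $s^{\pm2}$ per loop.

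The key step is Proposition~\ref{prop-fold}. It shows that $dg/dT$ is a non-vanishing factor times the third cumulant of $m$, and that the partition function is not stationary where this cumulant vanishes. So the first singularity is a square root, for every $y>0$. The passage from there to a tree follows known lines: see~\cite{DFJ,Durhuus} for the exponent and~\cite{AB,FS,Stufler} for trees of blocks. We include the details.

\begin{remark}[Scope]
We do not prove the branched polymer prediction for maps weighted by $(\det\Delta)^{-\cc/2}$ with the graph Laplacian, nor the convergence to supercritical LQG conjectured in~\cite{AG}. The interpretation of $\cc$ as a central charge rests on Theorem~\ref{thm-curve}(ii). No proof depends on this interpretation.
\end{remark}

\section{The exact solution}\label{sec-solution}

In Section~\ref{sec-gasket} we compute the ring weights. In Section~\ref{sec-gluing} we turn consistency into a gluing problem, which we uniformize in Section~\ref{sec-unif}. Section~\ref{sec-class} classifies consistent sequences. Section~\ref{sec-fold} locates the turning points and completes the proof of Theorem~\ref{thm-curve}.

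\subsection{Gasket decomposition}\label{sec-gasket}

Let $W^\fin_\ell(g)$ be the sum of $g^{\#V(\mm)}w(\mm)$ over finite height triangulations of perimeter $\ell$. Let $G(g)=\sum_{n\ge0}Z_ng^n$.

\begin{lem}\label{lem-gasket}
\begin{enumerate}[(a)]
\item For small $g>0$, the sequence $W^\fin(g)$ is finite and consistent.
\item If $W$ is consistent and $\mm$ is finite with perimeter $\ell$, then $\BB P^W_\ell[\mm]=g^{\#V(\mm)}w(\mm)/W_\ell$.
\item Height triangulations of perimeter $1$ with $n+2$ vertices are in bijection with triples $(\ep,\qq,h)$, where $\ep=\pm1$ and $\qq$ has $n$ faces. Under this bijection $w(\mm)=s^{-3\ep/2}w(\qq,h)$. In particular,
\begin{equation}\label{eqn-W1}
W_1^\fin(g)=2\cosh(3y/2)\,g^2G(g).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Consider a ring with lengths $k,\ell'$ and sign $\ep$ which surrounds a height triangulation $\mm'$ with $N'$ triangles. By Euler's formula, $\mm'$ has $1+(N'+\ell')/2$ vertices. It has $N'$ non-level edges, and the ring has $k+\ell'$ more, each with one endpoint in $\mm'$. With degrees computed in $\mm$, this gives
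\[
\sum_{v\in\mm'}(\deg^*v-4)=2N'+k+\ell'-4-2(N'+\ell')=k-\ell'-4 .
\]
The height of $\mm$ vanishes on the gasket, and the height of $\mm'$ vanishes on the boundary of $\mm'$. Hence $w(\mm)$ is the product of $s^{\ep(k-\ell'-4)/2}w(\mm')$ over the inner faces of the gasket.

Part~(b) follows by telescoping. If $\mm$ has $N$ triangles, iteration gives $w(\mm)\le s^{5N/2}$. The number of such $\mm$ is at most exponential in $N+\ell$. So $W^\fin(g)$ is finite for small $g$, and the product formula shows that it is consistent.

For~(c), let $\ep$ be the height of the apex of the triangle adjacent to the boundary edge. Remove this triangle and the boundary edge, identify the two other sides of the triangle, and erase all level edges. Root the result at the identified edge, oriented upward, and shift the heights as in Definition~\ref{def-model}. The map $\mm$ is recovered from $(\ep,\qq,h)$ and a choice of diagonal in each saddle. In~(c) we identify maps which differ only in these choices and add their weights; this produces the factor $2^{\#\{\text{saddles}\}}$.

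For $n\ge1$, the height of $\mm$ is $h-\frac12+\frac\ep2$. Also, $\deg^*$ exceeds $\deg$ by one at the two ends of the root and equals $\deg$ elsewhere. Since $\sum_v(\deg v-4)=-8$, the sum in $w(\mm)$ exceeds the sum in~\eqref{eqn-weight} by $-4\ep+\ep=-3\ep$. The case $n=0$ is immediate.
\end{proof}

\subsection{A gluing problem}\label{sec-gluing}

Given $g>0$ and positive weights $f_k$, let $F_\ell\in(0,\infty]$ be the total weight of finite rooted maps of perimeter $\ell$. Removing the root edge gives Tutte's equations
\begin{equation}\label{eqn-tutte}
F_0=g,\qquad F_{\ell+1}=\sum_{i+j=\ell-1}F_iF_j+\sum_{k\ge1}f_kF_{\ell+k-1}\quad(\ell\ge0).
\end{equation}
By induction on the number of edges, $F$ is their smallest non-negative solution. Write $f(x)=\sum_{k\geq1}f_kx^{k-1}$.

The following is the one-cut lemma of~\cite[Section 6]{BBG}. The vertex weight can be absorbed by rescaling, and finiteness of the rooted and of the pointed partition functions are equivalent by~\cite{BCM}.

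\begin{lem}[\cite{BBG}]\label{lem-onecut}
Suppose that all $f_k$ are positive and all $F_\ell$ are finite. Then there are real numbers $x_\pm$ with $|x_-|<x_+$, and a positive density $\rho$ on $(x_-,x_+)$, such that $F_\ell=\int x^\ell\rho(x)\,dx$. The function $F(x)=\sum_\ell F_\ell x^{-\ell-1}$ extends to a bounded holomorphic function on $\BB C\setminus[x_-,x_+]$, with continuous boundary values on each side of $(x_-,x_+)$. The series $f(x)$ converges for $|x|<x_+$, and
\begin{equation}\label{eqn-cut}
F(x+i0)+F(x-i0)=x-f(x),\qquad x\in(x_-,x_+).
\end{equation}
\end{lem}

Now let the $f_k$ be given by~\eqref{eqn-fk}, and write $W(x)=\sum_\ell W_\ell x^{-\ell-1}$. We have $\sum_{k\ge1}\binom{k+\ell-1}{\ell}z^{k-1}=(1-z)^{-\ell-1}$ and $x_0(1+s^\ep)=s^{\ep/2}$. Therefore
\begin{equation}\label{eqn-f}
f(x)=\sum_{\ep=\pm1}s^{-\ep}\,W\big(x_0-s^\ep(x-x_0)\big).
\end{equation}
For $x>0$ this is an identity of non-negative series, with $f(x)=\infty$ if an argument of $W$ is not positive. It extends to all $x$ with $f(|x|)<\infty$.

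If $W$ is consistent, then $f(x)<\infty$ for $0<x<x_+$. So both arguments of $W$ in~\eqref{eqn-f} are at least $x_+$ for such $x$. Letting $x\uparrow x_+$ gives $x_+\le x_0$. Put
\[
a=x_0-x_+\ge0,\qquad b=x_0-x_-,\qquad I=(-b,-a),\qquad I'=(a/s,b/s),\qquad A=\frac{x_0}{1+s},
\]
and define
\begin{equation}\label{eqn-Y}
R(X)=W(x_0+X),\qquad Y(X)=\frac{R(X)+s^{-1}R(-sX)-A}{X}.
\end{equation}
By~\eqref{eqn-f}, equation~\eqref{eqn-cut} reads
\[
R(X+i0)+R(X-i0)+s^{-1}R(-sX)+sR(-X/s)=x_0+X,\qquad X\in I .
\]
Substituting~\eqref{eqn-Y}, we see that this is equivalent to
\begin{equation}\label{eqn-glue}
Y(X+i0)-Y(-X/s+i0)=1,\qquad X\in I .
\end{equation}
At infinity, $Y=-A/X+\sum_{j\ge2}\alpha_jX^{-j}$, where
\begin{equation}\label{eqn-alpha}
\alpha_2=(1-s^{-2})\,g,\qquad\alpha_3=(1+s^{-3})(W_1-x_0g).
\end{equation}
In general $\alpha_{j+1}$ is $1+(-1)^js^{-j-1}\neq0$ times the coefficient of $X^{-j}$ in $R$. So $(\alpha_j)_{j\ge2}$ and $(W_\ell)_{\ell\ge0}$ determine each other through a triangular linear system.

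\subsection{Uniformization}\label{sec-unif}

For $T>0$, let $\Lambda=T\BB Z+2\pi i\BB Z$ and
\[
\Theta(z)=\sum_{m\in\BB Z+1/2}e^{-Tm^2/2+mz}=\text{const}\cdot\cosh(z/2)\prod_{n\ge1}(1+e^{z-nT})(1+e^{-z-nT}),
\]
where the second expression is Jacobi's triple product. The function $\Theta$ is even, has simple zeros exactly on $\pi i+\Lambda$, and satisfies
\[
\Theta(z+2\pi i)=-\Theta(z),\qquad\Theta(z+T)=e^{z+T/2}\Theta(z).
\]
Let $K=\log\Theta$. Then $K'$ has period $2\pi i$, $K'(z+T)=K'(z)+1$, and
\begin{equation}\label{eqn-K2}
K''(z)=\sum_{n\in\BB Z}\frac1{4\cosh^2((z-nT)/2)} .
\end{equation}
Each factor in the product has logarithmic derivative $\frac12\tanh((z-nT)/2)$ plus a real constant, for some $n\in\BB Z$. So $\im K'>0$ on $\{0<\im z<\pi\}$, and $K'$ is real on the boundary of this strip. Poisson summation gives
\begin{equation}\label{eqn-poisson}
\Theta(z)=\sqrt{2\pi/T}\,e^{z^2/(2T)}\sum_{j\in\BB Z}(-1)^je^{-2\pi^2j^2/T+2\pi ijz/T}.
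\end{equation}

Let $\kappa_j=K^{(j)}(y)$. These are the cumulants of the random variable $m$ of Theorem~\ref{thm-curve}. Let $\vartheta(\zeta)=\Theta(\pi i+\zeta)/\Theta'(\pi i)=\zeta+O(\zeta^3)$, and define
\begin{align}
X_T(\zeta)&=-\frac A{\kappa_2}\frac{\Theta(y+\zeta)}{\Theta(y)\vartheta(\zeta)},& Y_T(\zeta)&=K'(y+\zeta)-\kappa_1\qquad(T>0),\label{eqn-XT}\\
X_0(\zeta)&=-\frac{A\pi e^{y\zeta}}{\sin\pi\zeta},& Y_0(\zeta)&=\zeta .\label{eqn-X0}
\end{align}
Near $\zeta=0$ we can expand $Y_T=-A/X_T+\sum_{j\ge2}\alpha_j(T)X_T^{-j}$.

\begin{defn}\label{def-WT}
For $T\ge0$, let $W^T$ be the real sequence which corresponds to $(\alpha_j(T))_{j\ge2}$ under~\eqref{eqn-Y}.
\end{defn}

For $T>0$ we have
\begin{equation}\label{eqn-expand}
1/X_T=-(\kappa_2/A)\,\zeta\,(1-\kappa_1\zeta+O(\zeta^2)),\qquad Y_T=\kappa_2\zeta+\kappa_3\zeta^2/2+O(\zeta^3).
\end{equation}
Hence $\alpha_2(T)=A^2(\kappa_3+2\kappa_1\kappa_2)/(2\kappa_2^2)$. Similarly, $\alpha_2(0)=A^2y$. Since $\op{Cov}(m,m^2)=\kappa_3+2\kappa_1\kappa_2$ and $A^2y/(1-s^{-2})=g_*$, this proves~\eqref{eqn-gT}.

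Each $W_\ell^T$ is analytic in $T>0$. By~\eqref{eqn-poisson}, as $T\to0$ we have, uniformly for $\zeta$ near $0$,
\[
\Theta(y+T\zeta)/\Theta(y)\to e^{y\zeta},\qquad\vartheta(T\zeta)/T\to\pi^{-1}\sin\pi\zeta,\qquad Y_T(T\zeta)\to\zeta,\qquad T\kappa_2\to1 .
\]
So each $W_\ell^T$ is also continuous at $T=0$.

Let $\BB H$ be the upper half-plane. For $T>0$ set $\mathcal S=\{0<\im\zeta<\pi\}$ and $\tau=T$. For $T=0$ set $\mathcal S=\BB H$ and $\tau=1$. Given $0\le a<b$, let $\Sigma$ be the surface obtained from $\ol{\BB H}\cup\{\infty\}$ by identifying each $X\in\ol I$ with $-X/s$. If $a=0$, we first remove the point $0$.

\begin{lem}\label{lem-unif}
There is a bijection $a/b\mapsto T$ from $[0,1)$ onto $[0,\infty)$, taking $0$ to $0$, such that $\Sigma$ is conformally equivalent to $\ol{\mathcal S}/\tau\BB Z$. The equivalence lifts to a map $\zeta$ on the closed half-plane (minus $0$ if $a=0$) with $\zeta(\infty)=0$. This map sends $I\cup I'$ into $\mathcal S$ and the rest of $\BB R$ into $\partial\mathcal S$. For some $r>0$, it satisfies
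\[
\zeta(X)=\zeta(-X/s)+\tau\quad\text{for $X\in I$},\qquad X=rX_T(\zeta(X)).
\]
If $a=0$ and $\xi=(\log X)/(y+\pi i)$, then near $X=0$ the difference $\zeta-\xi$ is a holomorphic function of $e^{2\pi i\xi}$ which is regular at $0$.
\end{lem}

\begin{proof}
Near a point of the seam, use the chart equal to $X$ on the side of $I$ and to $-sX$ on the side of $I'$. Near an endpoint of the seam these two half-disks form a slit disk, and we take a square root. This makes $\Sigma$ a bordered Riemann surface.
\medskip

\noindent\textit{Step 1: the case $a>0$.}
Here $\Sigma$ is a compact annulus. So it is equivalent to $\ol{\mathcal S}/T\BB Z$ for a unique $T>0$, with $\infty$ sent to $0$. By orientation, $\zeta$ increases as $X$ goes from $-\infty$ to $-b$. So the jump across the seam is $+T$.

The function $X$ continues across the seam to a meromorphic function on $\ol{\mathcal S}$ with $X(\zeta+T)=-sX(\zeta)$. It is real on both boundary lines. By reflection it extends to $\BB C$ with period $2\pi i$, and its only poles are simple poles on $\Lambda$. Thus $E=X\vartheta$ is entire, with
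\[
E(\zeta+2\pi i)=-E(\zeta),\qquad E(\zeta+T)=e^{y+\zeta+T/2}E(\zeta).
\]
Expanding in the functions $e^{m\zeta}$, $m\in\BB Z+\frac12$, shows that $E$ is a multiple of $\Theta(y+\cdot)$. So $X=rX_T$. We have $r>0$ because $\zeta$ maps $\BB H$ into $\BB H$.
\medskip

\noindent\textit{Step 2: dependence on $a/b$.}
By scaling, $T$ depends only on $a/b$. Conversely, $T$ determines the germ of $\zeta$ at $\infty$ up to a scaling of $X$. It therefore determines $I$ up to scaling, so $a/b\mapsto T$ is injective.

Write $\log X=u+i\theta$ and apply the shear $u\mapsto u+y(1-\theta/\pi)$. This maps the interior of $\Sigma$ onto the cylinder $\BB R\times(\BB R/\pi\BB Z)$ with two collinear rays removed, at distance $\log(b/a)$ from each other. The map is quasiconformal, with a constant depending only on $y$. Hence the modulus $\pi/T$ tends to $\infty$ as $a/b\to0$, and to $0$ as $a/b\to1$. Conjugating a stretch of the cylinder by the shear gives maps between the surfaces for nearby values of $a/b$, with dilatation tending to $1$. So $T$ is continuous in $a/b\in(0,1)$, and it takes every value in $(0,\infty)$.
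\medskip

\noindent\textit{Step 3: the case $a=0$.}
In the coordinate $\xi$ the gluing is translation by $1$, and $\im\xi\to\infty$ as $X\to0$. So the end of $\Sigma$ at $0$ is a puncture with local coordinate $e^{2\pi i\xi}$. Thus $\Sigma$ is a punctured closed disk, and we take $e^{2\pi i\zeta}$ to be its uniformizing coordinate. This gives the last assertion of the lemma.

As in Step~1, $X$ extends to $\BB C$ with $X(\zeta+1)=-sX(\zeta)$ and with simple poles on $\BB Z$. The function $Xe^{-y\zeta}\sin\pi\zeta$ is entire and $1$-periodic. It is bounded because $\zeta-\xi$ is bounded near the puncture. So it is constant.
\end{proof}

\subsection{Classification of consistent sequences}\label{sec-class}

\begin{prop}\label{prop-unique}
Every consistent sequence equals $W^T$ for some $T\ge0$.
\end{prop}

\begin{proof}
Take $a,b,Y$ from Section~\ref{sec-gluing} and $T,\zeta,r$ from Lemma~\ref{lem-unif}. By Lemma~\ref{lem-onecut}, $XY$ is bounded and is real on $\BB R\setminus(\ol I\cup\ol{I'})$. By~\eqref{eqn-glue} and Morera's theorem, $Y$ continues to a function on $\mathcal S$ with $Y(\zeta+\tau)=Y(\zeta)+1$. We extend it to $\BB C$ by reflection. The endpoints of the seam are removable singularities, since $Y$ is bounded near them. Also, $Y=0$ at $\zeta=0$.

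Suppose $a>0$. Then $Y$ has period $2\pi i$ and at most simple poles. These lie at the zeros of $X_T$, that is, on $\pi i-y+\Lambda$. For a suitable constant $c$, the function $Y-cY_T$ is entire. Its derivative is elliptic, so it is affine. It has period $2\pi i$ and vanishes at $0$, so it is zero. The jump under $\zeta\mapsto\zeta+T$ gives $c=1$.

Suppose $a=0$. Then $P=Y-\zeta$ is entire, $1$-periodic, and real on $\BB R$. On $\zeta(\BB H)$, near the puncture, we have $|Y|=O(1/|X|)=O(e^{C\im\zeta})$ and $|\zeta|=O(\im\zeta)$. So $P$ is a trigonometric polynomial. For $X\in I$,
\[
\im Y(X+i0)=\pi\rho(x_0+X)/|X|>0 .
\]
As $X\to0$ along $I$, we have $\im\zeta\to\infty$. We also have $\op{Re}\zeta\to-\infty$, because $y>0$. If $P$ had degree $k\ge1$, its term in $e^{-2\pi ik\zeta}$ would dominate $Y$ along this curve, and the argument of this term would turn infinitely often. This contradicts $\im Y>0$. So $P$ is constant, and hence zero.

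In both cases $Y=Y_T\circ\zeta$. Comparing the coefficients of $1/X$ at infinity gives $r=1$, so $W=W^T$.
\end{proof}

\begin{prop}\label{prop-exist}
The sequences $W^T$, $T\ge0$, are consistent and pairwise distinct.
\end{prop}

\begin{proof}
\noindent\textit{Step 1: a positive density.}
Choose $a/b$ corresponding to $T$ in Lemma~\ref{lem-unif}, and choose the scale so that $r=1$. Put $Y=Y_T\circ\zeta$, $x_+=x_0-a$, and $x_-=x_0-b$. Then $Y$ satisfies~\eqref{eqn-glue}. It has positive imaginary part on $I\cup I'$ and is real on the rest of $\BB R\setminus\{0\}$. Define
\[
\rho(x_0+X)=\pi^{-1}|X|\im Y(X+i0),\qquad X\in I .
\]
This density is positive and H\"older continuous, and it vanishes at both endpoints. (When $a=0$, use the last assertion of Lemma~\ref{lem-unif}.) So its Stieltjes transform $W(x)=\int\rho(x')(x-x')^{-1}dx'$ is continuous up to each side of $[x_-,x_+]$.

Let $R(X)=W(x_0+X)$. The functions $A+XY$ and $R(X)+s^{-1}R(-sX)$ are continuous on $\ol{\BB H}$ and vanish at infinity. By~\eqref{eqn-glue} they have the same imaginary part on $\BB R$, so they are equal. Thus~\eqref{eqn-Y} holds, and $W^T_\ell=\int x^\ell\rho(x)\,dx$. In particular $g(T)>0$. The sequence $W^T$ determines $a/b$, and hence $T$.
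\medskip

\noindent\textit{Step 2: if every $W^T_\ell$ is non-negative, then $W=W^T$ is consistent.}
Non-negativity of the odd moments gives $|x_-|\le x_+$. By monotone convergence, the series $W(x)$ converges at $x_+$. Since $x_+\le x_0$, \eqref{eqn-f} shows that $f(x_+)<\infty$. So~\eqref{eqn-glue} gives
\begin{equation}\label{eqn-cut2}
W(x+i0)+W(x-i0)=x-f(x),\qquad x\in[x_-,x_+].
\end{equation}
Integrate this against $x^\ell\rho(x)\,dx$. The left side becomes $\frac1{2\pi i}\oint x^\ell W(x)^2dx=\sum_{i+j=\ell-1}W_iW_j$. So $W$ solves~\eqref{eqn-tutte}, and the partition functions $F_\ell$ for the weights $g$ and $(f_k)$ satisfy $F_\ell\le W_\ell$.

Let $U$ be either $F$ or $W$. Multiply~\eqref{eqn-tutte} by $x^{-\ell-1}$ and sum over $\ell$, at $x=x_+$. All the series converge, and we get
\[
\big(2U(x)-x+f(x)\big)^2=(x-f(x))^2-4g+4\sum_{k\ge2}f_k\sum_{j=0}^{k-2}U_jx^{k-2-j}.
\]
The left side is zero for $U=W$, by~\eqref{eqn-cut2}, and non-negative for $U=F$. So the double sum for $F$ is at least the double sum for $W$. Since $F\le W$ and all $f_k$ are positive, $F=W$.
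\medskip

\noindent\textit{Step 3: continuity in $T$.}
Let $\mathcal T$ be the set of $T>0$ for which $W^T$ is consistent. It is non-empty, by Lemma~\ref{lem-gasket}(a) with $g\neq g_*$ and Proposition~\ref{prop-unique}. It is closed in $(0,\infty)$ by Step~2.

To see that it is open, let $T\in\mathcal T$. By Lemma~\ref{lem-onecut} we can choose $|x_-|<u<u'<x_+$. The number $b$ equals $\min_{(0,T)}|X_T|$, so it is continuous in $T$. Hence, for $T'$ near $T$, the measure of Step~1 is supported in $[-u,x_0]$. Its moments are continuous in $T'$, so it is weakly continuous. It therefore gives mass at least some fixed $\delta>0$ to $(u',\infty)$. It follows that
\[
W^{T'}_\ell\ge\delta(u')^\ell-g(T')u^\ell>0
\]
for all $\ell\ge\ell_0$, with $\ell_0$ independent of $T'$. The finitely many remaining coordinates are positive by continuity. By Step~2, $T'\in\mathcal T$.

Thus $\mathcal T=(0,\infty)$. Finally, $W^0$ is non-negative by continuity, so it is consistent by Step~2.
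\end{proof}

\subsection{Turning points}\label{sec-fold}

The function $K'''$ is odd and elliptic, with a single triple pole at $\pi i$ modulo $\Lambda$. So its zeros are the three other half-periods, and they are simple. In particular its real zeros are the multiples of $T/2$. Its sign on $(0,T/2)$ does not depend on $T$, and letting $T\to\infty$ in~\eqref{eqn-K2} shows that this sign is negative. The mean of $K''$ over a real period is $1/T$. Consequently,
\begin{equation}\label{eqn-K2sign}
K''(T/2)<1/T<K''(0).
\end{equation}
Moreover, $\kappa_3=0$ exactly when $T=T_k=2y/k$ for some $k\ge1$, and then $\kappa_4\neq0$.

\begin{prop}\label{prop-fold}
For $T>0$, we have $dg/dT=0$ if and only if $T=T_k$ for some $k\ge1$. At each of these points, $dW^T_1/dT\ne0$.
\end{prop}

\begin{proof}
Write $Y=Y_T$ and $L=\log X_T$. We use a prime for $\partial_\zeta$ and a dot for $\partial_T$. Consider the Jacobian
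\[
J=\dot YL'-Y'\dot L .
\]

\noindent\textit{Step 1: $J$ is an explicit elliptic function.}
Under $\zeta\mapsto\zeta+T$, both $Y$ and $L$ change by constants which do not depend on $T$. Differentiating these relations in $T$ gives
\begin{equation}\label{eqn-dot}
\dot Y(\zeta+T)=\dot Y(\zeta)-Y'(\zeta),\qquad\dot L(\zeta+T)=\dot L(\zeta)-L'(\zeta).
\end{equation}
All four derivatives have period $2\pi i$, so $J$ is elliptic. Modulo $\Lambda$, it can only have poles at $0$ and at $\zeta_0=\pi i-y$.

These two points do not depend on $T$, and $Y$ has residue $1$ at $\zeta_0$. So $\dot Y$ and $\dot L$ are regular at both points, and $J$ has at most a double pole at $\zeta_0$. Near $0$, the expansion of $Y$ in powers of $1/X_T$ has first coefficient $-A$, which does not depend on $T$. Hence
\begin{equation}\label{eqn-J0}
J=L'\sum_{j\ge2}\dot\alpha_jX_T^{-j}=O(\zeta).
\end{equation}
It follows that $J=\lambda\,(K''(y+\zeta)-\kappa_2)$ for some $\lambda=\lambda(T)$.
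\medskip

\noindent\textit{Step 2: $\lambda$ never vanishes.}
The elliptic function $L'$ has two simple poles, and hence two zeros, modulo $\Lambda$. On $(0,T)$ the function $X_T$ is real and non-zero, and it blows up at both ends. On $\zeta_0+(0,T)$ it is real, finite, and non-zero, and it vanishes at both ends. So $L'$ has one zero on each of these segments, and no others. By~\eqref{eqn-K2}, $Y'=K''(y+\cdot)$ is positive on the first segment and negative on the second. Thus $L'$ and $Y'$ have no common zero.

Suppose that $\lambda=0$. Then $V=\dot L/L'=\dot Y/Y'$ is regular at $0$, at $\zeta_0$, and at the zeros of $L'$. It has period $2\pi i$, and $V(\zeta+T)=V(\zeta)-1$ by~\eqref{eqn-dot}. So $V$ is entire with elliptic derivative, and hence affine. An affine function with period $2\pi i$ is constant, which contradicts the second relation.
\medskip

\noindent\textit{Step 3: conclusion.}
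We have $L'=-1/\zeta+\kappa_1+O(\zeta)$. Using~\eqref{eqn-expand}, compare the coefficients of $\zeta$ and $\zeta^2$ in~\eqref{eqn-J0}. This gives
\begin{equation}\label{eqn-deriv}
-\frac{\kappa_2^2}{A^2}\dot\alpha_2=\lambda\kappa_3,\qquad
\frac{3\kappa_1\kappa_2^2}{A^2}\dot\alpha_2+\frac{\kappa_2^3}{A^3}\dot\alpha_3=\frac{\lambda\kappa_4}2 .
\end{equation}
So $\dot\alpha_2=0$ if and only if $\kappa_3=0$, and in that case $\dot\alpha_3\ne0$. Now apply~\eqref{eqn-alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curve}]
The bijection is given by Propositions~\ref{prop-unique} and~\ref{prop-exist}. Its continuity and~\eqref{eqn-gT} were proved after Definition~\ref{def-WT}.
\medskip

\noindent\textit{Proof of (iii).}
The critical points are given by Proposition~\ref{prop-fold}. At $T=T_k$, the law of $m$ is symmetric about $k/2$. So $\kappa_1=y/T_k$ and $\kappa_3=0$, and~\eqref{eqn-gT} becomes
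\begin{equation}\label{eqn-gk}
g_*/g(T_k)=T_k\kappa_2 .
\end{equation}
The sign of $g(T_k)-g_*$ now follows from~\eqref{eqn-K2sign}. By~\eqref{eqn-poisson}, as $T_k\to0$,
\[
T_k\kappa_2-1\sim(-1)^k\frac{8\pi^2}{T_k}e^{-2\pi^2/T_k}.
\]
Since $\pi/y=\op{Re}\gamma/\im\gamma$, this is~\eqref{eqn-spiral}. By the intermediate value theorem, $g=g_*$ at some point of each interval $(T_{k+1},T_k)$.
\medskip

\noindent\textit{Proof of (i).}
For $k=1$, \eqref{eqn-gk} says that $g(2y)=g_c$. As $T\to\infty$, the law of $m$ concentrates on $\{\pm\frac12\}$, so $g(T)\to0$. By Proposition~\ref{prop-fold}, $g$ therefore maps $(2y,\infty)$ onto $(0,g_c)$, with an analytic inverse $T(g)$.

The function $g$ is bounded away from zero on $[0,2y]$. So Lemma~\ref{lem-gasket}(a) and Proposition~\ref{prop-unique} give $W^\fin(g)=W^{T(g)}$ for small $g$. Each $W^\fin_\ell$ is a power series with non-negative coefficients. By Pringsheim's theorem and monotone convergence,
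\begin{equation}\label{eqn-fin}
W^\fin(g(T))=W^T\qquad\text{for all }T\ge2y .
\end{equation}
By Lemma~\ref{lem-gasket}(b), the probability that the map is finite is $W_\ell^\fin(g(T))/W^T_\ell$. This equals $1$ for $T\ge2y$.

By Proposition~\ref{prop-fold}, $dW_1^\fin/dg\to\infty$ as $g\uparrow g_c$. So $W_1^\fin(g)=\infty$ for $g>g_c$. Now let $T<2y$. Since $W^\fin(g(T))\le W^T$, we must have $g(T)\le g_c$. So $W^\fin(g(T))=W^{T'}$ for some $T'\ge2y$, and this sequence is strictly smaller than $W^T$ in some coordinate. Then every $f_k$ is strictly smaller, and hence so is every coordinate with $\ell\ge1$. Thus the map is infinite with positive probability.
\medskip

\noindent\textit{Proof of (ii).}
For $T>0$ we have $x_+<x_0$. So $f(x_0)<\infty$ by~\eqref{eqn-f}, while $W_k\le gx_+^k$. Hence $f_kW_k$ decays exponentially.

For $T=0$ we have $x_+=x_0$ and $Y=\zeta$. By the last assertion of Lemma~\ref{lem-unif},
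\[
\rho(x_0-t)\sim\frac{t\log(1/t)}{\pi^2+y^2}\qquad\text{as }t\downarrow0 .
\]
Since $|x_-|<x_0$, Laplace's method gives the asymptotics of $W_\ell$.

Put $p_\ep=s^{\ep/2}x_0$, so that $p_1+p_{-1}=1$. The terms of~\eqref{eqn-fk} with sign $\ep$ add up to
\[
s^{-2\ep}x_0^{-k}\sum_{\ell\ge0}\binom{k+\ell-1}{\ell}p_\ep^k(1-p_\ep)^\ell\cdot W_\ell x_0^{-\ell}.
\]
The sum is an expectation of the bounded sequence $W_\ell x_0^{-\ell}$ under a negative binomial law. Under this law, $\ell/k$ is exponentially concentrated at $s^{-\ep}$. So the expression is asymptotic to $x_0^{2-k}(\pi^2+y^2)^{-1}k^{-2}\log k$, for either sign. This gives the asymptotics of $f_k$ and the limiting law of $\ell'/k$.
\end{proof}

\begin{remark}
Combining~\eqref{eqn-W1}, \eqref{eqn-deriv}, and~\eqref{eqn-fin} gives a closed form for the partition function: at $g=g(T)$ with $T>2y$,
\[
\frac d{dg}\Big(2\cosh(3y/2)\,g^2G(g)\Big)=x_0\Big(1-\frac{s(s-1)}{s^3+1}\cdot\frac{6\kappa_1\kappa_3+\kappa_4}{2\kappa_2\kappa_3}\Big).
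\]
As a check, take $s=2$ and expand in $p=e^{-T}$. One finds $g=p-\frac{51}2p^2+O(p^3)$, $Z_0=1$, and $Z_1=\frac{37}4$. This agrees with the direct count $Z_1=s^2+2s+2s^{-1}+s^{-2}$.
\end{remark}

\section{The branched polymer phase}\label{sec-tree}

In Section~\ref{sec-blocks} we show that $\qq_n$ is a critical Galton--Watson tree of pieces with exponential tails, and deduce Theorem~\ref{thm-main}(i). In Section~\ref{sec-dist} we compare distances in $\qq_n$ with distances in this tree.

\subsection{The tree of blocks}\label{sec-blocks}

A \textbf{block} is a pair $(\qq,h)$ as in Definition~\ref{def-model} with no multiple edges. To \textbf{insert} a pair $(\qq',h')$ into an edge $e$, slit $e$ and the root edge of $\qq'$ into $2$-gons and glue these together. We match the lower endpoints and shift $h'$ accordingly. Inserting the one-edge map does nothing. If $e$ is the root, the new root is the copy of $e$ which borders the old root face.

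Every pair with at least one face is obtained in exactly one way from a block with $k\ge1$ faces, by inserting a pair into each of its $2k$ edges. The block is recovered by collapsing the maximal $2$-cycles, as seen from the root face. This is Tutte's decomposition~\cite{Tutte} in its form for quadrangulations; see~\cite{FS}.

The weight~\eqref{eqn-weight} is multiplicative under insertion. This is clear for the saddles. The sum in the exponent equals
\[
\sum_{\text{corners}}(h-\tfrac12)-4\sum_{\text{vertices}}(h-\tfrac12).
\]
Inserting a pair with $n'$ faces adds $4n'$ corners and $n'$ vertices, so the shift of $h'$ cancels. The two vertices of $\qq'$ which are not added have $h'-\frac12=\pm\frac12$, so they contribute zero to $w(\qq',h')$ through the second sum.

Let $b_k$ be the total weight of blocks with $k$ faces, with $b_0=1$, and let $B(z)=\sum_kb_kz^k$. The decomposition gives
\begin{equation}\label{eqn-block}
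G(g)=B\big(gG(g)^2\big).
\end{equation}

\begin{prop}\label{prop-critical}
Let $z_c=g_cG(g_c)^2$. The radius of convergence of $B$ is strictly larger than $z_c$, and $2z_cB'(z_c)=B(z_c)$.
\end{prop}

\begin{proof}
For $T>0$, put $\mathcal G(T)=W_1^T/(2\cosh(3y/2)g(T)^2)$ and $z(T)=g(T)\mathcal G(T)^2$. These functions are analytic. By~\eqref{eqn-W1} and~\eqref{eqn-fin}, $\mathcal G(T)=G(g(T))$ for $T\ge2y$.

For $T>2y$ we have $\dot z<0$, since $\dot g<0$ and $G$ is increasing. At $T=2y$, Proposition~\ref{prop-fold} gives $\dot g=0$ and $\dot{\mathcal G}\ne0$, so again $\dot z\ne0$. Hence $T$ is an analytic function of $z$ on $(0,z_c+\delta)$ for some $\delta>0$.

By~\eqref{eqn-block}, $B(z)=\mathcal G(T(z))$ on $(0,z_c]$. So $B$ converges at $z_c$ and continues analytically through this point. By Pringsheim's theorem, its radius of convergence exceeds $z_c$. Finally, $g=z/B(z)^2$ has zero derivative at $z_c$, which is the stated identity.
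\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
Define a law on the even integers by $\mu(2k)=b_kz_c^k/B(z_c)$. By Proposition~\ref{prop-critical} it has mean one and an exponential moment. Since $b_0,b_1>0$, it has span $2$ and variance $\sigma^2\in(0,\infty)$.

Sample a Galton--Watson tree $\mathfrak t$ with offspring law $\mu$. To each vertex with $2k$ children, attach an independent block with $k$ faces, sampled proportionally to $w$. Match the children with the edges of this block in a fixed order, and perform all the insertions. A pair $(\qq,h)$ with $n$ faces comes from exactly one decorated tree, and this tree has $2n+1$ vertices. So the pair has probability
\[
w(\qq,h)\,z_c^n/B(z_c)^{2n+1}=w(\qq,h)\,g_c^n/G(g_c).
\]
Thus conditioning on $\#\mathfrak t=2n+1$ produces $(\qq_n,h_n)$. Let $S_j$ be a sum of $j$ independent samples from $\mu$. The cycle lemma and the local limit theorem give
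\begin{equation}\label{eqn-size}
\frac{Z_ng_c^n}{G(g_c)}=\BB P[\#\mathfrak t=2n+1]=\frac{\BB P[S_{2n+1}=2n]}{2n+1}\sim\frac{n^{-3/2}}{2\sigma\sqrt\pi}.
\end{equation}
This proves~(i).
\end{proof}

\subsection{Distances}\label{sec-dist}

For a vertex $v$ of $\mathfrak t$, let $e_v$ be the root edge of its block and let $o_v$ be the lower endpoint of $e_v$. The endpoints of $e_v$ are adjacent, and they separate the blocks of $v$ and its descendants from all other blocks. So the union of the blocks along a path in $\mathfrak t$ is isometrically embedded in the quadrangulation.

Consider an i.i.d.\ sequence of blocks, each with a marked edge, where a marked block with $k$ faces has probability $wz_c^k/B(z_c)$. This is a probability law because $\mu$ has mean one. Insert each block into the marked edge of the previous one. Let $D_j$ be the distance between the lower endpoints of the first root edge and of the $j$th marked edge.

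\begin{lem}\label{lem-spine}
There is $\beta\in(0,\infty)$ such that, for each $\delta>0$, the probability $\BB P[|D_j-\beta j|>\delta j]$ decays exponentially in $j$.
\end{lem}

\begin{proof}
By the separation property,
\[
D_i+D'_j-2\le D_{i+j}\le D_i+D'_j,
\]
where $D'_j$ is computed from blocks $i+1,\dots,i+j$. It is a copy of $D_j$ which is independent of the first $i$ blocks. By subadditivity, $\BB E[D_j]/j$ converges to some $\beta<\infty$.

Fix $i$ so large that $|\BB E[D_i]/i-\beta|+2/i<\delta/2$. Then $D_j$ is within $2j/i$ of a sum of $\lfloor j/i\rfloor$ independent copies of $D_i$ and one remainder term. Each of these terms has an exponential moment, since $\mu$ does. Cram\'er's theorem gives the exponential bound.

A path which realizes $D_j$ meets each marked edge, and the first hitting times are in non-decreasing order. So $D_j$ is at least the number of blocks, among the first $j$, whose marked edge shares no vertex with their root. Such blocks have positive probability, as the cube shows. Hence $\beta>0$.
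\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Let $d$ be the graph distance in the quadrangulation, and fix $\delta>0$. Call a pair $(v,u)$ of vertices of $\mathfrak t$ \emph{bad} if $u$ is a descendant of $v$ at distance $j\ge\log^2n$ and $|d(o_v,o_u)-\beta j|>\delta j$.

In the unconditioned tree, fix the depth of $v$ and the value of $j$. Summing over lines of descent, and using that $\mu$ has mean one, shows that the expected number of such bad pairs is $\BB P[|D_j-\beta j|>\delta j]$. Now sum over depths at most $2n$ and over $j\ge\log^2n$, and divide by the probability in~\eqref{eqn-size}. By Lemma~\ref{lem-spine}, with probability tending to one the conditioned tree has no bad pair. A similar union bound, using the exponential moment of $\mu$, shows that with probability tending to one every block has at most $C\log n$ edges.

Work on these two events. Let $u,u'$ be vertices of $\mathfrak t$ with most recent common ancestor $v$. Every path from $o_u$ to $o_{u'}$ meets the block of $v$, so
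\[
|d(o_u,o_{u'})-d(o_u,o_v)-d(o_v,o_{u'})|\le2C\log n .
\]
A line of descent of length less than $\log^2n$ contributes $O(\log^3n)$. Hence, uniformly in $u$ and $u'$,
\[
|d(o_u,o_{u'})-\beta d_{\mathfrak t}(u,u')|\le\delta\,d_{\mathfrak t}(u,u')+O(\log^3n).
\]
Every vertex of $\qq_n$ is within distance $1$ of some $o_u$. So the Gromov--Hausdorff distance between $(\qq_n,d)$ and $(\mathfrak t,\beta d_{\mathfrak t})$ is at most $\delta\op{diam}(\mathfrak t)+O(\log^3n)$.

By Aldous' theorem~\cite{Aldous}, the conditioned tree with metric $\frac{\sigma}{2\sqrt{2n}}d_{\mathfrak t}$ converges in law to the tree coded by a normalized Brownian excursion. Since $\delta$ is arbitrary, (ii) holds with $C'=\sigma/(2\sqrt2\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-david}]
By Lemma~\ref{lem-gasket}(b) and~(c), the probability of obtaining a given pair $(\qq,h)$ with $n$ faces is a constant times $g_*^nw(\qq,h)$. Now apply Theorem~\ref{thm-main}, together with~\eqref{eqn-gk} and Theorem~\ref{thm-curve}(iii) for $k=1$.
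\end{proof}

\begin{remark}[Stability]\label{remark-stable}
Theorem~\ref{thm-main} persists, with different values of $g_c,C,C'$, under small perturbations of the weight. Multiply $w$ by any factor which is multiplicative under insertion and lies in $[e^{-\delta n},e^{\delta n}]$. By Proposition~\ref{prop-critical}, $2zB'(z)>B(z)$ for some $z>z_c$ strictly inside the disk of convergence. For small $\delta$ this remains true for the perturbed series, by dominated convergence. So there is again a critical offspring law with an exponential moment, which is all that the proofs above use. Examples include changing the weight $2$ of a saddle, and multiplying by a small power of the number of spanning trees of the map associated with $\qq$ by Tutte's bijection.
\end{remark}

\section{Open problems}\label{sec-open}

Apart from Remark~\ref{remark-stable}, our argument depends on exact solvability. The first question is whether the conclusion is universal.

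\begin{prob}
Prove the analog of Theorem~\ref{thm-main}, for $\cc$ arbitrarily close to $1$, for maps weighted by $(\det\Delta)^{-\cc/2}$ or for the dyadic subdivision model of~\cite{GHPR}. Is the constant in $\log N_*\sim\pi\sqrt{24/(\cc-1)}$ the same for these models?
\end{prob}

The laws with $0<T<2y$ describe infinite maps whose face weights decay exponentially, at a rate which tends to zero with $T$. We do not know a continuum counterpart for them.

\begin{prob}
Let $T\to0$ and let the perimeter grow like $1/a$, where $a=x_0-x_+$. Do the maps converge to a deformation of the supercritical LQG disk? Is the limit related to Liouville conformal field theory with central charge $26-\cc$ and a non-zero bulk cosmological constant?
\end{prob}

\begin{prob}
Describe $\qq_n$ when $\cc\downarrow1$ and $\log n$ is comparable to $\log N_*$. This regime should interpolate between the critical LQG sphere and the CRT.
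\end{prob}

\end{document}
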